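\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{On Left-Invariant Metrics of Nonnegative Curvature on $SO(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the left-invariant metrics of nonnegative sectional curvature on $SO(4)$. Three families contain the classical examples. There is exactly one more, and its members are integrable tops of Steklov.
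\end{abstract}

\maketitle

\section{Introduction}

Write $\mathfrak{so}(4)=\R^3\oplus\R^3$, with the cross product as bracket in each summand. A left-invariant metric on $SO(4)$ is determined by its inverse, a positive definite matrix
\[
\Gamma=\begin{pmatrix}X&Z\\ Z^T&Y\end{pmatrix}.
\]
We call $\Gamma$ \emph{diagonal} if $X,Y,Z$ are diagonal. In that case we denote their entries by $x_a,y_a,z_a$ and put $\Gamma_a=\left(\begin{smallmatrix}x_a&z_a\\ z_a&y_a\end{smallmatrix}\right)$. The triple $(a,b,c)$ always stands for a cyclic permutation of $(1,2,3)$. We prove

\begin{theoremA}\label{thm:main}
Suppose that $\Gamma$ has nonnegative sectional curvature. Then, after an automorphism of $\mathfrak{so}(4)$, it is diagonal and of one of the following types:
\begin{enumerate}
\item[(I)] $Z=0$, and both factors are nonnegatively curved;
\item[(II)] $\Gamma_2=\Gamma_3$ is a diagonal matrix, and $\Gamma_1\ge\frac34\Gamma_2$;
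\item[(III)] $z_1z_2z_3>0$, and $x_a=x_0+z_a$, $y_a=y_0+z_a$ for some $x_0,y_0\in\R$;
\item[(IV)] $z_1z_2z_3>0$, and for some $m_1,m_2,m_3>0$ and $x_0,y_0,\lambda,\mu\in\R$,
\[
x_a=x_0-\lambda m_a^2,\qquad y_a=y_0-\mu\frac{m_bm_c}{m_a},\qquad z_a=\lambda m_bm_c+\mu m_a .
\]
\end{enumerate}
Conversely, all metrics of types \emph{(I)} and \emph{(II)} are nonnegatively curved. A metric of type \emph{(III)} or \emph{(IV)} is nonnegatively curved if and only if the three quadratic forms \eqref{eq:Kc} are positive semidefinite.
\end{theoremA}

Increasing $x_0$ and $y_0$ is a Cheeger deformation \cite{Ch}. Up to this deformation, the last condition reduces to three inequalities.

\begin{theoremA}\label{thm:exist}
In \emph{(III)} or \emph{(IV)}, fix all parameters except $x_0$ and $y_0$. Some choice of $x_0,y_0$ gives a metric of nonnegative curvature if and only if
\[
U_c:=(x_c-x_a)z_b^2+(y_c-y_b)z_a^2+z_1z_2z_3>0\qquad\text{for } c=1,2,3.
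\]
If these inequalities hold, every sufficiently large choice of $x_0,y_0$ does.
\end{theoremA}

We record two consequences.

\begin{cor}\label{cor:new}
Let $m_1,m_2,m_3>0$ be not all equal, and suppose that $m_1^{-2},m_2^{-2},m_3^{-2}$ satisfy the strict triangle inequalities. For large $t$, the metric
\[
x_a=t,\qquad y_a=t-\frac{m_bm_c}{m_a},\qquad z_a=m_a
\]
is nonnegatively curved, and no automorphism takes it to type \emph{(I)}, \emph{(II)} or \emph{(III)}.
\end{cor}

\begin{cor}\label{cor:seven}
Let $G$ be a compact connected Lie group of dimension at most seven, and let $\mathfrak h=[\mathfrak g,\mathfrak g]$. A left-invariant metric on $G$ is nonnegatively curved if and only if $\operatorname{ad}_V$ is skew-symmetric for every $V\perp\mathfrak h$ and $\mathfrak h$ is zero, a nonnegatively curved $\mathfrak{su}(2)$, or $\mathfrak{so}(4)$ with one of the nonnegatively curved metrics of Theorem \ref{thm:main}.
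\end{cor}

The nonnegatively curved left-invariant metrics on $SO(3)$ and $U(2)$ were classified by Brown, Finck, Spencer, Tapp and Wu \cite{BFSTW}. Huizenga and Tapp \cite{HT} took up the next case, $SO(4)$. They describe the known examples, namely products, metrics coming from a torus action, and metrics coming from the diagonal action of $S^3$. All of these have type (I), (II) or (III), and the constant $\frac34$ in (II) is the one familiar from \cite{GZ}. They obtain a partial classification and leave open whether other examples exist. We know of no later work that decides this. Corollary \ref{cor:new} shows that other examples do exist, and Theorem \ref{thm:main} finds all of them.

The main tool is the \emph{dual holonomy fields} of Speran\c ca \cite{Sp}, which are close relatives of the virtual Jacobi fields of Verdiani and Ziller \cite{VZ}. We also follow \cite{HT} in working with the inverse of the metric and with commuting pairs. The first step of our argument, Lemma \ref{lem:max}, is close to the rigidity of the extreme eigenspace proved there, and arguments of this kind go back to Berger and Wallach (see \cite{Wa}).

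\subsection{Notation}
We compute on $S^3\times S^3$ and identify its Lie algebra with the dual by the standard inner product $\lr{\,,}$. For a symmetric matrix $T$ we write $T(\eta,\eta')=\lr{T\eta,\eta'}$ and $T(\eta)=T(\eta,\eta)$, reserving $T\eta$ for the product. The automorphisms of $\mathfrak{so}(4)$ are generated by the rotations of each summand and the exchange of the summands.

Given covectors $\eta,\eta'$, put $V=\Gamma\eta$ and $V'=\Gamma\eta'$. The unreduced sectional curvature of the pair $V,V'$ is
\begin{equation}\label{eq:K}
\begin{split}
K={}&\tfrac12\lr{[\eta,V']+[V,\eta'],[V,V']}-\tfrac34\Gamma^{-1}([V,V'])\\
&+\tfrac14\Gamma([V,\eta']+[V',\eta])-\Gamma([V,\eta],[V',\eta']).
\end{split}
\end{equation}
This is the standard formula \cite[7.30]{Be}, in the form given by P\"uttmann \cite{Pu}.

\subsection{Dual Holonomy Fields and Equality}
Let $\gamma$ be a horizontal geodesic of a Riemannian foliation. A vertical field $\nu$ along $\gamma$ is a dual holonomy field if its inner product with every holonomy field is constant. By \cite[Proposition 4.2]{Sp}, it satisfies
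\begin{equation}\label{eq:Sp}
K(\dot\gamma,\nu)=\tfrac12\tfrac{d^2}{dt^2}\|\nu\|^2-3\|S_{\dot\gamma}\nu\|^2+\|A^*_{\dot\gamma}\nu\|^2,
\end{equation}
where $S$ is the shape operator of the leaves and $A$ is O'Neill's tensor. In \cite{Sp} one maximizes $\|\nu\|$ and uses odd codimension to annihilate the last term. This produces a plane of nonpositive curvature.

Each factor of $S^3\times S^3$ defines a Riemannian foliation of codimension three. In nonnegative curvature the argument above must end in an equality, and we extract the classification from that equality. Two changes are needed. First, we add to $\nu$ a horizontal vector, chosen so that the covectors spanning our plane commute. Second, we do not stop at the maximum. Near it there are small oscillations of the dual holonomy fields, and we average the curvature over one period. The second derivative disappears and what is left is minus a sum of squares. The vanishing of these squares gives the equations in (III) and (IV).

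Section \ref{sec:exist} contains the proofs of Theorem \ref{thm:exist} and Corollary \ref{cor:new}. Section \ref{sec:dual} gives our version of \eqref{eq:Sp}, and Section \ref{sec:main} proves Theorem \ref{thm:main}. Corollary \ref{cor:seven} and the relation with Steklov's tops are in Section \ref{sec:final}.

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

In this section $\Gamma$ is diagonal. For a $2\times2$ matrix $W$, let $\dg W=(W_{11},W_{22})$ and put
\[
w=\dg W,\qquad P=\dg(\Gamma_aW),\qquad Q=\dg(W\Gamma_b),\qquad R=\dg(\Gamma_aW\Gamma_b).
\]
Define a quadratic form in $W$ by
\begin{equation}\label{eq:Kc}
K_c(W)=\tfrac12\lr{P+Q,R}-\tfrac34\Gamma_c^{-1}(R)+\tfrac14\Gamma_c(P-Q)+\kappa_c\det W,
\end{equation}
where
\[
\kappa_c=z_c\big(z_a^2+z_b^2-(x_a-x_b)(y_a-y_b)\big)-z_az_b(x_c+y_c).
\]

\begin{prop}\label{prop:diag}
A diagonal metric is nonnegatively curved if and only if $K_1,K_2,K_3$ are positive semidefinite.
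\end{prop}

\begin{proof}
For $\eta=(A,B)$, let $\eta_a$ be the column $(A_a,B_a)^T$. Put $W_c=\eta_a\eta_b'^T-\eta_a'\eta_b^T$. The $c$-components of $[V,V']$ and $[\eta,V']+[V,\eta']$ are $R$ and $P+Q$, evaluated at $W_c$.

Let $L(T)=\dg(\Gamma_aT-T\Gamma_b)$, so that $L(W_c)=P-Q$. The $c$-component of $[V,\eta']+[V',\eta]$ is $L(\eta_a\eta_b'^T+\eta_a'\eta_b^T)$. Hence the second line of \eqref{eq:K} is the sum over $c$ of $\frac14\Gamma_c(P-Q)$ and
\[
\Gamma_c\big(L(\eta_a\eta_b'^T),L(\eta_a'\eta_b^T)\big)-\Gamma_c\big(L(\eta_a\eta_b^T),L(\eta_a'\eta_b'^T)\big).
\]
This expression is alternating in $\eta_a,\eta_a'$ and in $\eta_b,\eta_b'$. It is therefore a constant multiple of $\det(\eta_a,\eta_a')\det(\eta_b,\eta_b')=\det W_c$. On the elementary matrices we have
\begin{gather*}
L(E_{12})=(-z_b,z_a),\qquad L(E_{21})=(z_a,-z_b),\\
L(E_{11})=(x_a-x_b,0),\qquad L(E_{22})=(0,y_a-y_b),
\end{gather*}
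so the constant is $\kappa_c$. Thus $K=\sum_cK_c(W_c)$. Finally, if $\eta_c=\eta_c'=0$, then $W_a=W_b=0$ while $W_c$ is arbitrary.
\end{proof}

Completing a square in \eqref{eq:Kc} gives $K_c=\cC_c-\frac34\Gamma_c^{-1}(N_c)$, where
\begin{align*}
N_c&=R-\Gamma_c\,(P+Q)\in\R^2,\\
\cC_c&=-\lr{P+Q,R}+\Gamma_c(P+Q,P+Q)-\Gamma_c(P,Q)+\kappa_c\det W .
\end{align*}
Both $N_c$ and $\cC_c$ are polynomial in $\Gamma$, so they make sense when $\Gamma$ is not definite.

\begin{lem}\label{lem:shift}
Add the same diagonal matrix $D$ to $\Gamma_1,\Gamma_2,\Gamma_3$. Then $N_c$ and $\cC_c$ become
\begin{align*}
N_c^D&=N_c+D^2w-2(\Gamma_c+D)Dw,\\
\cC_c^D&=\cC_c-3\lr{Dw,N_c}+3\Gamma_c(Dw,Dw)+\lr{D^3w,w}.
\end{align*}
If $\Gamma_c+D$ is positive definite, then $K_c$ becomes
\begin{equation}\label{eq:shift}
K_c^D=\lr{D^3w,w}+\cC_c-\tfrac34(\Gamma_c+D)^{-1}\big(N_c+D^2w,\,N_c+D^2w\big).
\end{equation}
\end{lem}

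\begin{proof}
The vectors $P$ and $Q$ each increase by $Dw$. The vector $R$ increases by $DP+DQ+D^2w$, and $\kappa_c$ decreases by $z_az_b\tr D$. Expand, using the identities $P_iQ_i+z_az_b\det W=w_iR_i$ for $i=1,2$. This gives the first two formulas, and \eqref{eq:shift} follows from them.
\end{proof}

Write $W=\left(\begin{smallmatrix}p&u\\ -v&q\end{smallmatrix}\right)$ and put $f=z_bu-z_av$, $g=z_au-z_bv$. When $p=q=0$, Lemma \ref{lem:shift} shows that $N_c$ and $\cC_c$ do not depend on $D$. Normalize $x_c=y_c=0$. Then, for $p=q=0$, we have $N_c=(n_1,n_2)$ with
\begin{gather}
n_1=x_az_bu-x_bz_av-z_cg,\qquad n_2=y_bz_au-y_az_bv-z_cf,\label{eq:n}\\
\cC_c=-fn_1-gn_2-z_c\big(fg+(x_a-x_b)(y_a-y_b)uv\big),\label{eq:C}\\
\partial_p\cC_c=-(x_a+x_b)n_1+z_c(x_az_au-x_bz_bv)-x_ax_bf-z_az_bg.\label{eq:dp}
\end{gather}
The coefficient of $u^2$ in \eqref{eq:C} is $U_c$. The coefficient of $v^2$ is obtained from it by exchanging $a$ and $b$.

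\begin{lem}\label{lem:null}
Let $\Gamma$, not necessarily definite, be given by the formulas in \emph{(III)} or \emph{(IV)}. In the first case put $m_1=m_2=m_3=1$. Then $W_0=\left(\begin{smallmatrix}0&m_b\\ -m_a&0\end{smallmatrix}\right)$ satisfies $N_c(W_0)=0$ and lies in the kernel of the quadratic form $\cC_c$.
\end{lem}

\begin{proof}
Since $\dg W_0=0$, Lemma \ref{lem:shift} shows that the assertion is independent of $x_0,y_0$.

In type (III), take $x_0=y_0=0$ and let $\ell$ be the sum of the entries of $W$. Then $\kappa_c=0$, $N_c=(z_az_b-z_az_c-z_bz_c)(\ell,\ell)$ and $\cC_c=U_c\ell^2$. Since $\ell$ vanishes on $W_0$, the assertion follows.

In type (IV), take $x_c=y_c=0$. Thus $x_a=\lambda(m_c^2-m_a^2)$ and $x_b=\lambda(m_c^2-m_b^2)$. Put $d=m_b^2-m_a^2$. At $(u,v)=(m_b,m_a)$ we find
\begin{gather*}
f=\mu d,\qquad g=\lambda m_cd,\qquad (x_a-x_b)(y_a-y_b)uv=-fg,\\
x_az_bu-x_bz_av=\lambda d\,m_cz_c,\qquad x_az_au-x_bz_bv=\lambda d\,(\lambda m_c^3+\mu m_am_b).
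\end{gather*}
Hence $n_1=0$. Expression \eqref{eq:dp} vanishes as well, because
\[
z_c(\lambda m_c^3+\mu m_am_b)=\lambda\mu(m_c^2-m_a^2)(m_c^2-m_b^2)+m_cz_az_b .
\]
Exchanging the two summands preserves type (IV). It replaces $m_a$ by $1/m_a$ and $(\lambda,\mu)$ by $m_1m_2m_3\,(\mu,\lambda)$, and it takes $W_0$ to a multiple of the new $W_0$. Therefore $n_2$ and $\partial_q\cC_c$ also vanish at $W_0$. By \eqref{eq:C}, $\cC_c(W_0)=0$.

It remains to treat the variables $u,v$. Expanding $U_c$ gives $U_c=m_a^2\rho_c$, where
\begin{equation}\label{eq:rho}
\begin{split}
\rho_c={}&\lambda^3m_c^2(m_a^2+m_b^2-m_c^2)+3\lambda^2\mu\,m_am_bm_c+3\lambda\mu^2m_c^2\\
&+\mu^3m_am_bm_c\,(m_a^{-2}+m_b^{-2}-m_c^{-2}).
\end{split}
\end{equation}
This is symmetric in $a$ and $b$, so the coefficient of $v^2$ in \eqref{eq:C} is $m_b^2\rho_c$. As \eqref{eq:C} vanishes at $(m_b,m_a)$, it equals $\rho_c(m_au-m_bv)^2$.
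\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose that $K_c\ge0$, and evaluate at $W=E_{12}$. We get $U_c\ge\frac34\Gamma_c^{-1}(N_c)\ge0$. If $U_c=0$, then $n_1=n_2=0$, and \eqref{eq:C} gives $U_c=-z_1z_2z_3<0$. Hence $U_c>0$.

Conversely, suppose that $U_c>0$ for each $c$. Let $\Gamma$ be the matrix with $x_0=y_0=0$, and apply \eqref{eq:shift} with $D=\diag(x_0,y_0)$. Put $t=\min(x_0,y_0)$. For large $t$ we have $\Gamma_c+D\ge\frac9{10}D$. Using $|\xi+\xi'|^2\le\frac{11}{10}|\xi|^2+11|\xi'|^2$, we obtain
\[
K_c^D\ge\tfrac1{12}t^3|w|^2+\cC_c-\tfrac{10}{t}|N_c|^2 .
\]
By Lemma \ref{lem:null}, the right side is unchanged when a multiple of $W_0$ is added to $W$. We may thus assume $v=0$. Then $\cC_c=U_cu^2+O(|w|^2+|w||u|)$ and $|N_c|^2=O(|w|^2+u^2)$, with constants independent of $t$. The right side is therefore nonnegative for large $t$, and Proposition \ref{prop:diag} applies.
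\end{proof}

Corollary \ref{cor:new} is the case $\lambda=0$, $\mu=1$. By \eqref{eq:rho}, the conditions $U_c>0$ are then the stated triangle inequalities. In this example $\det Z>0$, $X$ is scalar and $Y$ is not. Types (I) and (II) have $\det Z=0$, while in type (III) the matrix $X$ is scalar exactly when $Y$ is. These properties are preserved by automorphisms.

We also settle type (II). If $\Gamma_2=\Gamma_3=D$ is diagonal, all $\kappa_c$ vanish and \eqref{eq:Kc} gives
\begin{equation}\label{eq:torus}
K_1=\lr{D^3w,w}-\tfrac34\Gamma_1^{-1}(D^2w,D^2w),\qquad K_2=K_3=\tfrac14\lr{D^3w,w}.
\end{equation}
These forms are semidefinite exactly when $\Gamma_1\ge\frac34D$.

\section{Dual Holonomy Fields}\label{sec:dual}

Now let $\Gamma$ be arbitrary. The orbits of $1\times S^3$, acting on the left, form a Riemannian foliation of $S^3\times S^3$. Its horizontal vectors are the vectors $\Gamma\eta$ with $\eta=(A,0)$. Its holonomy fields are the restrictions of the right-invariant fields from the second summand \cite[Section 3.3]{Sp}.

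A dual holonomy field is therefore the vertical part of $\Gamma\eta'$, where $\eta'=(0,B)$ is a right-invariant one-form read in the left-invariant frame. Along the horizontal geodesic with velocity $-\Gamma\eta$, we have
\begin{equation}\label{eq:flow}
\dot A=XA\times A,\qquad \dot B=Z^TA\times B .
\end{equation}
Dots will denote derivatives along this flow on $\R^3\times\R^3$. We keep the whole vector $\Gamma\eta'$ rather than its vertical part. Its squared norm is $h=\lr{YB,B}$.

\subsection{The Curvature Equation}
Let $K(A,B)$ be the unreduced curvature of the pair $\Gamma\eta,\Gamma\eta'$. Put $F=A\times ZB$, and define $N=(N',N'')$ by
\begin{equation}\label{eq:N}
N'=XA\times ZB-XF-Z\dot B,\qquad N''=Z^TA\times YB-Z^TF-Y\dot B .
\end{equation}

\begin{prop}\label{prop:curv}
We have
\begin{equation}\label{eq:dualK}
K(A,B)=\tfrac12\ddot h-\lr{F,N'}-\tfrac34\Gamma^{-1}(N,N).
\end{equation}
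\end{prop}

\begin{proof}
Put $E=[\eta,V']=(F,0)$ and $E'=[V,\eta']=(0,\dot B)$. Then $[V,V']-N$ is the image of $E+E'$ under $\Gamma$. Completing the square in \eqref{eq:K}, we get
\[
K=-\lr{E+E',N}-\Gamma(E,E')-\Gamma([V,\eta],[V',\eta'])-\tfrac34\Gamma^{-1}(N,N).
\]
On the other hand, \eqref{eq:flow} gives
\begin{align*}
\tfrac12\ddot h&=\lr{Y\dot B,\dot B}+\lr{YB,\,Z^TA\times\dot B+Z^T\dot A\times B}\\
&=\Gamma(E',E')-\lr{E',[V,V']}-\Gamma([V,\eta],[V',\eta'])\\
&=-\lr{E',N}-\Gamma(E,E')-\Gamma([V,\eta],[V',\eta']).
\end{align*}
Subtracting proves the formula.
\end{proof}

For diagonal $\Gamma$, the $c$-component of $N$ is the vector $N_c$ of Section \ref{sec:exist}, evaluated at $p=q=0$, $u=A_aB_b$, $v=A_bB_a$. Lemma \ref{lem:null} therefore shows that, in types (III) and (IV),
\begin{equation}\label{eq:model}
N=0\quad\text{whenever}\quad B=\diag(m_1,m_2,m_3)A .
\end{equation}

\subsection{The Mean and the Maximum}
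For the rest of this section and in the next one, the curvature is nonnegative.

\begin{lem}\label{lem:mean}
We have $\det Z\ge0$. If $\det Z=0$, then $N$ vanishes identically.
\end{lem}

\begin{proof}
We average \eqref{eq:dualK} over $S^2\times S^2$. The flow \eqref{eq:flow} preserves the product measure, so $\ddot h$ has mean zero. Next,
\[
-\lr{F,N'}=\lr{F,XF}-\lr{F,XA\times ZB}+\lr{F,Z\dot B}.
\]
Fix $B$ and let $T$ be the skew-symmetric map $A\mapsto A\times ZB$. The first two terms have mean $\frac13\tr(T^TXT-T^TTX)=0$. For the third term, rotate the summands so that $Z$ is diagonal. Its sum over the nine pairs $(A,B)=(e_i,e_j)$ is $6\det Z$, so its mean is $\frac23\det Z$. Hence the mean of $K+\frac34\Gamma^{-1}(N,N)$ is $\frac23\det Z$.
\end{proof}

The function $\lr{XA,A}$ plays for the first factor the role that $h$ plays for the second. We now go to its maximum, and take $B$ in the kernel of the skew-symmetric map $B\mapsto Z^TA\times B$.

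\begin{lem}\label{lem:max}
Suppose that $\det Z>0$, and let $\Pi$ be the eigenspace of the largest eigenvalue of $X$. For each nonzero $A\in\Pi$:
\begin{enumerate}
\item $A\times ZZ^TA$ belongs to $\Pi$;
\item $Z^TA$ is an eigenvector of $\tilde Y=Y+\det Z\,(Z^TZ)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B=Z^TA$ and let $x$ be the largest eigenvalue of $X$. The pair $(A,B)$ is a rest point of \eqref{eq:flow}, so $\ddot h=0$ and $N'=(x-X)F$. Both remaining terms in \eqref{eq:dualK} are nonpositive. Hence $N=0$.

The equation $N'=0$ is (1). The equation $N''=0$ reads
\[
B\times YB=Z^T(A\times ZB)=\det Z\;(Z^{-1}A\times B)=-\det Z\;\big(B\times(Z^TZ)^{-1}B\big),
\]
which is (2).
\end{proof}

The same statements hold with the two summands exchanged.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The converse statements follow from Proposition \ref{prop:diag} and \eqref{eq:torus}. We prove that the list is complete.

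Suppose first that $\det Z=0$. Rotate the summands so that $Z=\diag(z_1,z_2,0)$ with $|z_1|\ge|z_2|$. By Lemma \ref{lem:mean}, $N\equiv0$. At $(A,B)=(e_1,e_3)$ we have $N'=z_1z_2e_2$, so $z_2=0$. If $z_1=0$, the metric is a product, and we diagonalize $X$ and $Y$ to get type (I).

If $z_1\ne0$, the equations $N'(A,e_1)=0$ and $N''(e_1,B)=0$ say that $X$ and $Y$ commute with the cross product by $e_1$. So $\Gamma$ is diagonal and $\Gamma_2=\Gamma_3$ is a diagonal matrix. By \eqref{eq:torus}, the metric has type (II).

From now on $\det Z>0$. After exchanging the summands if necessary, one of the following three cases occurs.

\subsection{The matrix $X$ is scalar}
By Lemma \ref{lem:max}, every nonzero vector is an eigenvector of $\tilde Y$, so $\tilde Y$ is scalar. Rotate the summands so that $Z=\diag(m_1,m_2,m_3)$ with $m_a>0$. Then $y_a=y_0-m_bm_c/m_a$. This is type (IV) with $\lambda=0$ and $\mu=1$.

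\subsection{The largest eigenvalue of $X$ is simple}
Rotate the summands so that $e_1$ is the corresponding eigenvector and $Z^Te_1=ze_1$ with $z>0$. Part (1) of Lemma \ref{lem:max} gives $Ze_1=ze_1$. Part (2) then shows that $e_1$ is an eigenvector of $Y$. Hence $X,Y,Z$ all preserve the plane $e_1^\perp$.

Let $x_1$ and $y_1$ be the eigenvalues of $X$ and $Y$ on $e_1$. Denote by $\hat X$, $\hat Y$, $\hat Z$ the restrictions of $X-x_1$, $Y-y_1$, $Z$ to $e_1^\perp$. Then $\hat X$ is negative definite and $\det\hat Z>0$. Let $J$ be the rotation $\alpha\mapsto e_1\times\alpha$ of this plane, and put $\omega=\sqrt{\det\hat X}$. We will use the identities
\[
J^T\hat XJ=\omega^2\hat X^{-1},\qquad (J\hat X)^2=-\omega^2 .
\]

Take $A=e_1+\varepsilon\alpha$ and $B=e_1+\varepsilon\beta$, with $\alpha,\beta\perp e_1$. The linearization of \eqref{eq:flow} is
\begin{equation}\label{eq:lin}
\dot\alpha=-J\hat X\alpha,\qquad \dot\beta=J(z\beta-\hat Z^T\alpha).
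\end{equation}
Its eigenvalues are $\pm i\omega$ and $\pm iz$. Put $\phi=\hat Z\beta-z\alpha$. Up to terms of order $\varepsilon^2$, we have $F=\varepsilon J\phi$ and $N=\varepsilon n$, where $n=(n',n'')$ is given by
\[
n'=-(\hat XJ\phi+\dot\phi),\qquad n''=zJ\hat Y\beta-\hat Y\dot\beta-\hat Z^TJ\phi .
\]
The flow preserves $|B|$, so in \eqref{eq:dualK} we may replace $h$ by $h-y_1|B|^2$. The coefficient of $\varepsilon^2$ then gives, along every solution of \eqref{eq:lin},
\begin{equation}\label{eq:second}
\tfrac34\Gamma^{-1}(n,n)\le\tfrac12\tfrac{d^2}{dt^2}\lr{\hat Y\beta,\beta}-\lr{J\phi,n'} .
\end{equation}

\begin{lem}\label{lem:osc}
If a solution of \eqref{eq:lin} satisfies $\ddot\alpha=-\omega^2\alpha$ and $\ddot\beta=-\omega^2\beta$, then $n=0$ along it.
\end{lem}

\begin{proof}
All integrals are taken over one period. Since $\ddot\phi=-\omega^2\phi$, integration by parts gives
\[
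\int\hat X^{-1}(\dot\phi,\dot\phi)=\omega^2\int\hat X^{-1}(\phi,\phi)=\int\hat X(J\phi,J\phi).
\]
Therefore
\[
\int\hat X^{-1}(n',n')=2\int\big(\hat X(J\phi,J\phi)+\lr{J\phi,\dot\phi}\big)=-2\int\lr{J\phi,n'} .
\]
Integrating \eqref{eq:second}, we get
\[
\tfrac34\int\Gamma^{-1}(n,n)\le\tfrac12\int\hat X^{-1}(n',n')\le0.\qedhere
\]
\end{proof}

We claim that $\omega\ne z$. Otherwise the lemma applies to all solutions with $\alpha=0$ and $\dot\beta=zJ\beta$. For these, $n''=0$ means
\[
z(J\hat Y-\hat YJ)=\hat Z^TJ\hat Z=(\det\hat Z)J .
\]
The left side is symmetric, and the right side is skew-symmetric and nonzero. This proves the claim.

The invariant plane of \eqref{eq:lin} with eigenvalues $\pm i\omega$ is therefore a graph $\beta=M\alpha$, and $n$ vanishes on it. Let $M^\#=-JMJ$ be the cofactor matrix of $M$. Invariance of the graph means that $-MJ\hat X=J(zM-\hat Z^T)$, that is,
\begin{equation}\label{eq:Z}
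\hat Z^T=zM+M^\#\hat X .
\end{equation}
On the graph we have $\phi=T\alpha$, where
\[
T=\hat ZM-z=z(M^TM-1)+(\det M)\hat X
\]
is symmetric. The equation $n'=0$ reads $\hat XJT=TJ\hat X$. It says that $\hat XJT$ is skew-symmetric, hence a multiple of $J$. So $T$ is a multiple of $\hat X$, and
\begin{equation}\label{eq:M}
M^TM=1+\gamma\hat X\qquad\text{for some }\gamma\in\R .
\end{equation}

Rotate the first summand about $e_1$ so that $\hat X=\diag(\hat x_2,\hat x_3)$. By \eqref{eq:M}, the columns of $M$ are orthogonal. We can thus rotate the second summand about $e_1$ so that $M=\diag(m_2,m_3)$. By \eqref{eq:Z}, $Z$ is then diagonal, with
\[
z_1=z,\qquad z_2=zm_2+m_3\hat x_2,\qquad z_3=zm_3+m_2\hat x_3 .
\]
We have
\[
0<z_2z_3=(z^2+\omega^2)m_2m_3+z(m_2^2\hat x_3+m_3^2\hat x_2),
\]
and the last term is nonpositive. So $m_2m_3>0$. After a further rotation by $\pi$ if necessary, $m_2$ and $m_3$ are positive. Put $m_1=1$.

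If $\gamma=0$, then $m_2=m_3=1$ and $z_a-x_a$ does not depend on $a$. If $\gamma\ne0$, put $\lambda=-1/\gamma$ and $\mu=z-\lambda m_2m_3$. Then \eqref{eq:M} gives $\hat x_a=\lambda(1-m_a^2)$, and it follows that $z_a=\lambda m_bm_c+\mu m_a$ for $a=1,2,3$. Thus $X$ and $Z$ have the form (III) or (IV), respectively.

It remains to find $Y$. On the graph, $n''=0$ is the linear equation
\[
zJ\hat YM+\hat YMJ\hat X=\hat Z^TJT .
\]
By \eqref{eq:model}, the matrix $Y$ prescribed by (III) or (IV) gives one solution. If $\Delta$ is the difference of two solutions, then $(zJ)(\Delta M)=(\Delta M)(-J\hat X)$. The matrices $zJ$ and $-J\hat X$ have no common eigenvalue, so $\Delta M=0$. As $M$ is invertible, $\Delta=0$. Hence $\Gamma$ has type (III) or (IV).

\subsection{The largest eigenvalues of $X$ and of $Y$ are both double}
Let $\Pi$ and $\Pi'$ be the two eigenplanes. By part (1) of Lemma \ref{lem:max}, $|Z^TA|$ is constant on the unit circle of $\Pi$. Likewise $|ZB|$ is constant on the unit circle of $\Pi'$. By part (2), the plane $Z^T\Pi$ lies in an eigenspace of $\tilde Y$.

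A nonzero vector of $Z^T\Pi\cap\Pi'$ is an eigenvector of $Y$ and of $\tilde Y$, hence of $Z^TZ$. We may therefore rotate the summands so that $Z=\diag(z_1,z_2,z_3)$, with $z_a>0$, and $e_1\in\Pi\cap\Pi'$.

Choose unit vectors $\alpha\in\Pi$ and $\beta\in\Pi'$ orthogonal to $e_1$, and put $d_a=z_a^2-z_1^2$. The two constancy statements give
\begin{equation}\label{eq:circ}
d_2\alpha_2^2+d_3\alpha_3^2=0=d_2\beta_2^2+d_3\beta_3^2 .
\end{equation}
The vector $Z\alpha$ is an eigenvector of $\tilde Y$ with the same eigenvalue as $e_1$, namely $y_1+\det Z/z_1^2$. Taking the inner product of this relation with $\beta$ and using $Y\beta=y_1\beta$, we get
\begin{equation}\label{eq:pair}
\frac{d_2\alpha_2\beta_2}{z_2}+\frac{d_3\alpha_3\beta_3}{z_3}=0 .
\end{equation}
Suppose that $d_2d_3\ne0$. By \eqref{eq:circ}, $d_2$ and $d_3$ have opposite signs and $|d_2\alpha_2\beta_2|=|d_3\alpha_3\beta_3|\ne0$. Then \eqref{eq:pair} gives $z_2=z_3$, a contradiction.

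So we may assume that $d_2=0$. If $d_3\ne0$, then \eqref{eq:circ} shows that $\Pi=\Pi'$ is the span of $e_1,e_2$. If $d_3=0$, then $Z$ and $\tilde Y-Y$ are scalar. Hence $\Pi$ lies in an eigenspace of $Y$, and so $\Pi=\Pi'$. A simultaneous rotation of both summands again makes this plane the span of $e_1,e_2$. In both cases $\Gamma$ is diagonal and $\Gamma_1=\Gamma_2$.

Put $z=z_1$, $\hat x=x_3-x_1<0$ and $\hat y=y_3-y_1$. For $(a,b,c)=(2,3,1)$, formulas \eqref{eq:n} and \eqref{eq:C} become
\[
n_1=-z\big(zu-(z_3-\hat x)v\big),\qquad n_2=-z\big((z_3-\hat y)u-zv\big),\qquad \cC_1=\frac{n_1n_2}{z}.
\]
Since $\cC_1\ge K_1\ge0$, the nonzero linear forms $n_1$ and $n_2$ are proportional. That is, $(z_3-\hat x)(z_3-\hat y)=z^2$. With $m_3=(z_3-\hat x)/z>0$, this says
\[
\hat x=z_3-zm_3,\qquad \hat y=z_3-z/m_3 .
\]
If $m_3=1$, the metric has type (III). Otherwise, put $m_1=m_2=1$ and solve the equations $\lambda m_3+\mu=z$ and $\lambda+\mu m_3=z_3$. Then $\hat x=\lambda(1-m_3^2)$ and $\hat y=\mu(m_3-1/m_3)$, so the metric has type (IV). This completes the proof of Theorem \ref{thm:main}. \qed

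\section{Final Remarks}\label{sec:final}

\subsection{Groups with a center}
Corollary \ref{cor:seven} follows from a standard reduction; compare the treatment of $U(2)$ in \cite{BFSTW}. The left-invariant one-forms that vanish on $\mathfrak h$ are closed. They are also coclosed, because $G$ is unimodular. Their dual vector fields make up $\mathfrak h^\perp$.

If the curvature is nonnegative, these fields are parallel by Bochner's theorem. In particular they are Killing fields, which means that $\operatorname{ad}_V$ is skew-symmetric for $V\in\mathfrak h^\perp$. Conversely, a Killing field whose dual form is closed is parallel. Under either hypothesis, the metric is thus locally the product of a flat metric and the metric induced on the semisimple part. In dimensions at most seven, $\mathfrak h$ is $0$, $\mathfrak{su}(2)$ or $\mathfrak{so}(4)$, and the corollary follows.

\subsection{Steklov's tops}
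In type (IV), the squared norm of the covector $(A,B)$ is $x_0|A|^2+y_0|B|^2+\lambda H_1+\mu H_2$, where
\[
H_1=\sum_a\big(2m_bm_cA_aB_a-m_a^2A_a^2\big),\qquad
H_2=\sum_a\Big(2m_aA_aB_a-\frac{m_bm_c}{m_a}B_a^2\Big).
\]
The functions $H_1$ and $H_2$ commute for the Lie--Poisson bracket. They are the two quadratic integrals of Steklov's integrable case of the Euler equations on $\mathfrak{so}(4)$ \cite{St}. We did not use this in the proofs: the family was forced on us by Lemma \ref{lem:osc}.

In type (III) the function $\lr{A,B}$ is conserved, in type (II) the function $A_1$ is, and in type (I) the equations decouple. So on $SO(4)$ nonnegative curvature always comes with an additional conservation law for the geodesic flow. We close by asking whether this persists in the next case.

\begin{question}
Does every left-invariant metric of nonnegative sectional curvature on $SU(3)$ have an integrable geodesic flow?
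\end{question}

\end{document}
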